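\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\toi}{\to\infty}
\newcommand{\1}{\mathbb{I}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}

\title{A short proof of the Pitman--Yor limit for renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basrak showed that the completed steps and the age of a renewal process, divided by the elapsed time, are asymptotically Pitman--Yor distributed. The steps are assumed stationary, strongly mixing and regularly varying with index in $(0,1)$, and to have extremal index one. We prove this theorem, under the same hypotheses, by computing one Laplace transform. The dependence is handled by cutting the sequence of steps at a single place.
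\end{abstract}

\section{Introduction}

When the steps of a renewal process have a regularly varying tail of index less than one, a few long steps cover most of the interval $[0,t]$. The Dynkin--Lamperti theorem describes the step in progress at time $t$. Basrak~\cite{Ba} described it jointly with all the earlier ones, and allowed the steps to be dependent. The purpose of this note is to give a short proof of his theorem.

Throughout, $(Y_n)_{n\geq1}$ is a stationary sequence of nonnegative random variables, subject to three conditions. It is regularly varying with index $\alpha\in(0,1)$: for some positive constants $d_n$,
\begin{equation}\label{e:RV}
 nP(Y_1>d_nx)\to x^{-\alpha}\,,\quad x>0\,.
\end{equation}
Its extremal index equals one:
\begin{equation}\label{e:EI}
 P\Bigl(\max_{i\leq n}Y_i\leq d_nx\Bigr)\to\exp(-x^{-\alpha})\,,\quad x>0\,.
\end{equation}
Finally, it is strongly mixing:
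\begin{equation}\label{e:mix}
 \kappa(l):=\sup|P(F\cap F')-P(F)P(F')|\to0\quad\mbox{as } l\toi\,,
\end{equation}
where the supremum runs over $k\geq1$, $F\in\sigma(Y_i:i\leq k)$ and $F'\in\sigma(Y_i:i>k+l)$.

Put $Z_k=Y_1+\cdots+Y_k$ and $Z_0=0$. By \eqref{e:EI}, $Z_k\toi$ a.s. The passage time over $t$ and the scaled age at $t$ are
$$
 \tau(t)=\inf\{k:Z_k>t\}\quad\mbox{and}\quad A^{(t)}=1-Z_{\tau(t)-1}/t\,.
$$
The classical result, which we shall not use, reads as follows, see Bingham et al.~\cite{BGT}, section 8.6.

\begin{theorem}[Dynkin--Lamperti]
For iid steps, condition \eqref{e:RV} is equivalent to the convergence in distribution of $A^{(t)}$, as $t\toi$, to the generalized arcsine law with density
\begin{equation}\label{e:arcsine}
 q_\alpha(u)=\frac{\sin\pi\alpha}{\pi}\,u^{-\alpha}(1-u)^{\alpha-1}\,,\quad 0<u<1\,.
\end{equation}
\end{theorem}

The proof in \cite{Ba} first obtains a time--space Poisson limit for the steps from results of O'Brien~\cite{OB} and Basrak et al.~\cite{BKS}. It then derives a functional limit theorem in the $J_1$ topology, a result of the kind proved by Tyran-Kami\'nska~\cite{TK}. Finally, it shows that stopping a path and its jump measure at a passage time is a continuous operation.

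We need none of these three stages. Since the age is one minus the sum of the scaled completed steps, everything is determined by additive functionals of those steps. The Laplace transform of such a functional is monotone in the level to be crossed. Integrating over an exponential level removes the passage time and leaves a series whose expectation solves a linear equation, up to a small error. Apart from standard facts on Poisson processes and Laplace transforms, the only outside input is Karamata's theorem.

Transforming in the level and inverting by monotonicity is an old method for iid steps and for subordinators. See \cite{BGT} for the age, Lamperti~\cite{La}, Wendel~\cite{We} and Godr\`eche et al.~\cite{GMS} for the longest intervals, and Pitman and Yor~\cite{PY92,PY97} and Gnedin and Pitman~\cite{GP} for interval partitions. The limit of the ranked excursion lengths of a Markov chain is already stated in \cite{PY97}. Closest to us in method are Sera and Yano~\cite{SY}. They combine double Laplace transforms with stationarity and an asymptotic recursion to prove arcsine laws for occupation times, under a compactness assumption on a transfer operator. What we add is the reduction of the whole of Basrak's theorem to one ratio limit, and a direct proof of that limit from \eqref{e:RV}--\eqref{e:mix}.

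Section~\ref{Sec:PY} recalls the Pitman--Yor distribution and states the ratio limit. Section~\ref{Sec:main} deduces the main theorem from it. The ratio limit is proved in the Appendix, as is a corollary on the overshoot and the passage time.

\section{Marked points and Pitman--Yor distribution}\label{Sec:PY}

Let $\mu$ be the measure on $(0,\infty)$ with $\mu(x,\infty)=x^{-\alpha}$, and write $\mu(g)=\int g\,d\mu$. Let $N=\sum_i\delta_{(T_i,P_i)}$ be a Poisson process on $[0,\infty)\times(0,\infty)$ with intensity $\Leb\times\mu$. The associated stable subordinator and its passage times are
$$
 S(u)=\sum_{T_i\leq u}P_i\,,\qquad L(x)=\inf\{u:S(u)>x\}\,,\qquad L=L(1)\,.
$$
Put $A=1-S(L-)$. As in \cite{Ba}, the Pitman--Yor point process with parameter $\alpha$ is defined by
\begin{equation}\label{e:PY}
 M^{(\alpha)}=\delta_A+\sum_{T_i<L}\delta_{P_i}\,.
\end{equation}
The law of its ranked atoms is denoted by $\mathrm{PD}(\alpha,0)$ in \cite{PY97}. Point measures such as \eqref{e:PY} are regarded as measures on $(0,\infty]$, with the vague topology, so that atoms at $0$ are discarded.

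Let $\Cc$ be the class of continuous functions $g:[0,\infty)\to[0,1]$ such that $g(y)\leq Cy$ for some constant $C$. They are $\mu$--integrable because $\alpha<1$. In the rest of this section,
$$
 a,b\in\Cc\,,\qquad a\leq b\,,\qquad \mu(b)>0\,.
$$
Imagine that a point of size $y$ is marked with probability $b(y)$, and is marked in red with probability $a(y)$. We ask for the probability that the first mark is red. For the Poisson process the answer is exact.

\begin{lemma}\label{l:Poisson}
We have
$$
 E\sum_i a(P_i)\prod_{T_j<T_i}\bigl(1-b(P_j)\bigr)=\frac{\mu(a)}{\mu(b)}\,.
$$
\end{lemma}

\begin{proof}
We use Mecke's formula
$$
 E\sum_i\phi\bigl(T_i,P_i,N-\delta_{(T_i,P_i)}\bigr)=\iint E\phi(u,y,N)\,du\,\mu(dy)\,,\quad \phi\geq0\,,
$$
and the identity $E\prod_{T_j<u}(1-b(P_j))=e^{-u\mu(b)}$, see Last and Penrose~\cite{LP}, chapters 3 and 4. They show that the expectation equals $\mu(a)\int_0^\infty e^{-u\mu(b)}du$.
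\end{proof}

For the steps, the same answer holds in the limit. The result is related in spirit to those of Zweim\"uller~\cite{Zw} on the position of the first visit to a rare set.

\begin{theorem}\label{t:ratio}
Assume \eqref{e:RV}--\eqref{e:mix}. Then, as $t\toi$,
$$
 E\sum_{k\geq1}a(Y_k/t)\prod_{i<k}\bigl(1-b(Y_i/t)\bigr)\to\frac{\mu(a)}{\mu(b)}\,.
$$
\end{theorem}

For iid steps the left hand side is a geometric series with sum $Ea(Y_1/t)/Eb(Y_1/t)$. The Appendix shows that dependence changes this ratio by $o(1)$.

\section{Main theorem}\label{Sec:main}

The following is theorem 3.1 of \cite{Ba}.

\begin{theorem}\label{t:main}
Let $(Y_n)$ be a stationary sequence of nonnegative random variables satisfying \eqref{e:RV}--\eqref{e:mix} with $\alpha\in(0,1)$. Then, as $t\toi$,
\begin{equation}\label{e:main}
 \Bigl(\delta_{A^{(t)}}+\sum_{i<\tau(t)}\delta_{Y_i/t}\,,\ A^{(t)}\Bigr)\cid\bigl(M^{(\alpha)},A\bigr)\,,
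\end{equation}
and $A$ has the density \eqref{e:arcsine}.
\end{theorem}

\begin{proof}
Take $\theta\geq0$ and a continuous function $f\geq0$ with compact support in $(0,\infty]$, and set $f(0)=0$. Then $h(y)=f(y)+\theta y$ satisfies $h(y)\leq Cy$ for some $C$. For $x>0$ define
$$
 H_t(x)=E\exp\Bigl\{-\sum_{i<\tau(tx)}h(Y_i/t)\Bigr\}\,,\qquad
 H(x)=E\exp\Bigl\{-\sum_{T_i<L(x)}h(P_i)\Bigr\}\,.
$$
These functions are nonincreasing, with values in $[0,1]$. The map $(u,y)\mapsto(x^\alpha u,xy)$ preserves $\Leb\times\mu$, so
\begin{equation}\label{e:scaling}
 H(x)=E\exp\Bigl\{-\sum_{T_i<L}h(xP_i)\Bigr\}\,.
\end{equation}
Since $\sum_{T_i<L}P_i\leq1$, dominated convergence shows that $H$ is continuous. We claim that $H_t(1)\to H(1)$.

Fix $\lambda>0$ and put $a(y)=1-e^{-\lambda y}$ and $b(y)=1-e^{-\lambda y-h(y)}$. These functions meet the requirements of section~\ref{Sec:PY}. On the interval $[Z_{k-1}/t,Z_k/t)$ we have $\tau(tx)=k$, and the integral of $\lambda e^{-\lambda x}$ over this interval is $e^{-\lambda Z_{k-1}/t}a(Y_k/t)$. Summing over $k$ gives
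\begin{equation}\label{e:LHt}
 \int_0^\infty\lambda e^{-\lambda x}H_t(x)\,dx=E\sum_{k\geq1}a(Y_k/t)\prod_{i<k}\bigl(1-b(Y_i/t)\bigr)\,.
\end{equation}
Likewise, $L(x)=T_i$ on $[S(T_i-),S(T_i))$. These disjoint intervals cover almost every $x>0$, because those with $T_i\leq u$ lie in $[0,S(u))$ and have total length $S(u)$. The same computation and lemma~\ref{l:Poisson} give
\begin{equation}\label{e:LH}
 \int_0^\infty\lambda e^{-\lambda x}H(x)\,dx=E\sum_ia(P_i)\prod_{T_j<T_i}\bigl(1-b(P_j)\bigr)=\frac{\mu(a)}{\mu(b)}\,.
\end{equation}
By theorem~\ref{t:ratio}, \eqref{e:LHt} converges to \eqref{e:LH} for every $\lambda>0$. By Helly's theorem, every sequence $t_n\toi$ has a subsequence along which $H_t$ converges pointwise. The limit has the same Laplace transform as $H$, so it equals $H$ almost everywhere. As it is monotone and $H$ is continuous, it equals $H(1)$ at $x=1$. This proves the claim.

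Now write
$$
 \xi_t=\sum_{i<\tau(t)}\delta_{Y_i/t}\,,\quad G_t=1-A^{(t)}\,,\qquad \xi=\sum_{T_i<L}\delta_{P_i}\,,\quad G=1-A\,.
$$
Since $G_t$ and $G$ are the sums of the atoms of $\xi_t$ and $\xi$, the claim says that
$$
 Ee^{-\xi_t(f)-\theta G_t}\to Ee^{-\xi(f)-\theta G}\quad\mbox{for all } f \mbox{ and } \theta\,.
$$
Random measures on a locally compact separable metric space converge in distribution if their Laplace functionals converge on nonnegative continuous functions with compact support, see Kallenberg~\cite{Ka}, theorem 4.2. Regarding $G_t$ as a mass at an extra isolated point, we obtain $(\xi_t,G_t)\cid(\xi,G)$. The continuous map $(\nu,g)\mapsto(\nu+\delta_{1-g},1-g)$ turns this into \eqref{e:main}.

To find the law of $A$, take $f=0$ and $\lambda=1$. Then $H(x)=Ee^{-\theta xG}$ by \eqref{e:scaling}, and $\mu(b)=(1+\theta)^\alpha\mu(a)$ by a change of variable. So \eqref{e:LH} reads $E(1+\theta G)^{-1}=(1+\theta)^{-\alpha}$. Expanding in powers of $\theta<1$ gives $EG^k=\alpha(\alpha+1)\cdots(\alpha+k-1)/k!$. These moments characterize the $\mathrm{Beta}(\alpha,1-\alpha)$ law, so $A=1-G$ has the density \eqref{e:arcsine}.
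\end{proof}

\begin{remark}
The $k$th largest atom is a continuous function of a point measure on $(0,\infty]$, and the atoms on either side of \eqref{e:main} add up to one. By Scheff\'e's lemma, the ranked atoms therefore converge in distribution in $\ell^1$.
\end{remark}

The method also yields corollary 3.1 of \cite{Ba}, on the overshoot and the passage time. Put $p_t=P(Y_1>t)$.

\begin{corollary}\label{c:joint}
The convergence \eqref{e:main} holds jointly with
$$
 \bigl(Z_{\tau(t)}/t-1\,,\ p_t\tau(t)\bigr)\cid\bigl(S(L)-1\,,\ L\bigr)\,.
$$
\end{corollary}

\section{Appendix}

We first rewrite \eqref{e:RV} and \eqref{e:EI} on the scale $t$. Condition \eqref{e:RV} says that $p_t$ is regularly varying with index $-\alpha$. By Karamata's theorem, $\int_0^tp_s\,ds\sim tp_t/(1-\alpha)$, see \cite{BGT}, section 1.5. Hence, for every $\vep>0$,
\begin{equation}\label{e:Kar}
 \frac{P(Y_1>\vep t)}{p_t}\to\vep^{-\alpha}\,,\qquad
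 \frac{E\bigl[Y_1\1_{\{Y_1\leq\vep t\}}\bigr]}{tp_t}\to\frac{\alpha}{1-\alpha}\,\vep^{1-\alpha}\,.
\end{equation}
Applying the first limit on $\{Y_1>\vep t\}$ and the second on its complement, and letting $\vep\to0$, we get
\begin{equation}\label{e:mean}
 Eg(Y_1/t)/p_t\to\mu(g)\,,\quad g\in\Cc\,.
\end{equation}
Next, for $\delta,\vep>0$ put $m=\lfloor\delta/p_t\rfloor$ and $z=\delta\vep^{-\alpha}$, and let $K$ count the indices $k\leq m$ with $Y_k>\vep t$. Then
\begin{equation}\label{e:K}
 EK\to z\,,\qquad P(K\geq1)\to1-e^{-z}\,.
\end{equation}
The first limit follows from \eqref{e:Kar}. Comparing it with \eqref{e:RV} shows, by monotonicity, that $\vep t/d_m\to z^{-1/\alpha}$. The second limit then follows from \eqref{e:EI}.

\begin{proof}[Proof of theorem~\ref{t:ratio}]
Write $a_k=a(Y_k/t)$, $b_k=b(Y_k/t)$ and
$$
 \Pi_k=\prod_{i\leq k}(1-b_i)\,,\qquad R_j=\sum_{k>j}a_k\prod_{j<i<k}(1-b_i)\,.
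$$
Telescoping gives $\sum_{k\leq n}b_k\Pi_{k-1}=1-\Pi_n$, and in the same way $0\leq R_j\leq1$, since $a_k\leq b_k$. By stationarity, $r_t=ER_j$ does not depend on $j$. We have to show that $r_t\to\mu(a)/\mu(b)$.

Fix $\delta,\vep>0$, take $m$, $z$ and $K$ as above, and cut the series at $m$:
$$
 R_0=\sum_{k\leq m}a_k\Pi_{k-1}+\Pi_mR_m\,.
$$
Taking expectations and using the telescoping identity, we obtain
$$
 E\sum_{k\leq m}(r_tb_k-a_k)\Pi_{k-1}=\Cov(\Pi_m,R_m)\,.
$$
Since $|r_tb_k-a_k|\leq b_k$, dropping the factors $\Pi_{k-1}$ changes the sum by at most
$$
 D=\sum_{k\leq m}b_k(1-\Pi_{k-1})=\sum_{k\leq m}b_k-(1-\Pi_m)\,.
$$
Therefore
\begin{equation}\label{e:key}
 m\,|r_tEb_1-Ea_1|\leq|\Cov(\Pi_m,R_m)|+ED\,.
\end{equation}
Mixing controls the first term on the right, and the extremal index controls the second.

For $[0,1]$--valued variables $U$ and $V$ we have $\Cov(U,V)=\int_0^1\!\int_0^1\Cov(\1_{\{U>u\}},\1_{\{V>v\}})\,du\,dv$. Hence $|\Cov(\Pi_{m-l},R_m)|\leq\kappa(l)$ for $l<m$. Moreover, $0\leq\Pi_{m-l}-\Pi_m\leq\sum_{m-l<i\leq m}b_i$ and $|R_m-r_t|\leq1$, so
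$$
 |\Cov(\Pi_m,R_m)|\leq\kappa(l)+l\,Eb_1\,.
$$
Letting $t\toi$ and then $l\toi$ shows that the covariance in \eqref{e:key} tends to $0$.

As for $D$, note that $1-\Pi_m\geq b_k$ for each $k\leq m$. So $D$ is at most the sum of $b_1,\ldots,b_m$ with any one term left out. We leave out a term with $Y_k>\vep t$, if there is one. Using $b(y)\leq\min(1,Cy)$ for the others, we find
$$
 D\leq K-\1_{\{K\geq1\}}+\frac Ct\sum_{k\leq m}Y_k\1_{\{Y_k\leq\vep t\}}\,.
$$
By \eqref{e:Kar}, \eqref{e:K} and the inequality $z-1+e^{-z}\leq z^2/2$,
$$
 \limsup_{t\toi}ED\leq\frac{\delta^2\vep^{-2\alpha}}{2}+\frac{C\alpha}{1-\alpha}\,\delta\vep^{1-\alpha}\,.
$$

Finally, $mEa_1\to\delta\mu(a)$ and $mEb_1\to\delta\mu(b)$ by \eqref{e:mean}. Dividing \eqref{e:key} by $\delta$ gives
$$
 \limsup_{t\toi}|r_t\mu(b)-\mu(a)|\leq\frac{\delta\vep^{-2\alpha}}{2}+\frac{C\alpha}{1-\alpha}\,\vep^{1-\alpha}\,.
$$
Let $\delta\to0$ and then $\vep\to0$.
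\end{proof}

This completes the proof of theorem~\ref{t:main}. The corollary needs two more Laplace variables.

\begin{proof}[Proof of corollary~\ref{c:joint}]
Fix $\beta,\gamma\geq0$. From the exponents in the definitions of $H_t(x)$ and $H(x)$, subtract respectively
$$
 \beta Z_{\tau(tx)}/t+\gamma p_t(\tau(tx)-1)\quad\mbox{and}\quad\beta S(L(x))+\gamma L(x)\,.
$$
Both functions remain nonincreasing. Also $H$ remains continuous, since the new terms appear in \eqref{e:scaling} as $\beta xS(L)+\gamma x^\alpha L$. Now take
$$
 a(y)=e^{-\beta y}(1-e^{-\lambda y})\,,\qquad b(y)=1-e^{-(\lambda+\beta)y-h(y)}\,.
$$
The $i$th term in \eqref{e:LH} gains the factor $e^{-\gamma T_i}$, so Mecke's formula gives the value $\mu(a)/(\gamma+\mu(b))$. In \eqref{e:LHt}, each $b_k$ is replaced by $b_k'=1-e^{-\gamma p_t}(1-b_k)$.

We repeat the proof of theorem~\ref{t:ratio} with $b_k'$ in place of $b_k$. We have $a_k\leq b_k'\leq1$ and $Eb_1'/p_t\to\gamma+\mu(b)$, so \eqref{e:key} and the covariance estimate carry over. With $s=\gamma mp_t\leq\gamma\delta$, the new error term satisfies
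$$
 D'\leq D+s-(1-e^{-s})\Pi_m\leq D+\frac{s^2}{2}+s\sum_{k\leq m}b_k\,.
$$
This adds only $O(\delta^2)$ to the bound on $\limsup ED$. Thus \eqref{e:LHt} converges to $\mu(a)/(\gamma+\mu(b))$ as well, and $H_t(1)\to H(1)$ as before. We conclude as in theorem~\ref{t:main}, with three isolated points instead of one, noting that $p_t\to0$.
\end{proof}

\end{document}
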